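\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bCE}{\mathbb{CE}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cCE}{\mathcal{CE}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\XQ}{\cX^Q}
\newcommand{\EQ}{\cE^Q}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\bfm}{\boldsymbol{m}}
\newcommand{\bfJ}{\boldsymbol{J}}
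\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fh}{f_{\mathrm{hom}}}
\newcommand{\Ah}{\bA_{\mathrm{hom}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dive}{\mathsf{div}}
\DeclareMathOperator{\Eff}{\mathsf{Eff}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of homogenisation on periodic graphs]{A short proof of the homogenisation theorem for dynamical optimal transport on periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gladbach, Kopfer, Maas and Portinale showed that dynamical transport actions on rescaled $\Z^d$-periodic graphs $\Gamma$-converge to a continuous action whose density is given by a cell formula. We give a short, self-contained proof of this theorem under the original assumptions. In particular, the convex cost may be infinite and need only grow linearly.

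The lower bound follows from Jensen's inequality for local averages. For the upper bound we prescribe the discrete flux by an explicit formula and let the continuity equation determine the mass. No discrete curve is regularised, and no divergence equation is solved on the rescaled graph.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Benamou--Brenier formula \cite{BB} expresses the Wasserstein distance through the least action of a solution to the continuity equation. Its analogue on graphs, introduced in \cite{Maas,Mielke,CHLZ}, turns reversible Markov chains into gradient flows of the entropy. One would like to know what becomes of these discrete transport problems when the graph is refined.

On the cubic grid the limit is the $2$-Wasserstein distance \cite{GiMa}. On less symmetric meshes this can fail, because the mass may lower the cost of transport by oscillating at the scale of the mesh \cite{GKM,GKMP1}. For periodic graphs, Gladbach, Kopfer, Maas and Portinale \cite{GKMP} identified the limit in every dimension and for a large class of convex costs.

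The aim of this paper is to give a short proof of their theorem, with the same hypotheses and the same conclusion. We use textbook measure theory and the fact that a lower semicontinuous convex function is a supremum of affine functions. No result of \cite{GKMP} is assumed.

\subsection*{Main result}
We begin with an informal statement; the precise one is Theorem~\ref{thm:main}.

\subsubsection*{The discrete problem}
Shrink a $\Z^d$-periodic graph by a factor $\eps$ and wrap it around the torus $\Td$. Masses $m_t$ on its vertices and fluxes $J_t$ on its edges are coupled by the equation $\partial_t m_t+\dive J_t=0$. Each cell pays a convex cost $F$, which depends on the rescaled masses and fluxes nearby. Summing over cells, integrating over a time interval $\cI$ and minimising over the flux gives an action $\cA_\eps(\bfm)$.

\subsubsection*{Convergence of the action}
Let $\fh(\rho,j)$ be the least value of $F$ over periodic configurations with mass $\rho$ per cell and divergence-free flux of mean $j$. Let $\Ah$ be the action with density $\fh$, subject to the continuity equation on $\Td$. Then \cite[Theorem~5.1]{GKMP} reads:
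\begin{center}
\emph{$\Ah$ is the $\Gamma$-limit of $\cA_\eps$, for both the weak and the vague\\ convergence of measures on $\cI\times\Td$.}
\end{center}

\subsubsection*{Comparison with the original proof}
Both halves of the proof in \cite[Sections~7 and~8]{GKMP} rest on a threefold regularisation of discrete curves, controlled in the Kantorovich--Rubinstein norm. The lower bound also needs an embedding of discrete fluxes and a correction of the flux in each cell. The upper bound selects optimal microstructures measurably and glues them together. It then splits the resulting defect in the continuity equation into local pieces of zero mass, and removes each piece by solving a divergence equation on the rescaled graph. The authors single out this correction as possibly the hardest step.

The proof below needs none of these constructions. Nor does it need the semicontinuity and relaxation theorems for functionals on measures that are quoted in \cite{GKMP}. We do not revisit the compactness theorems of \cite{GKMP} or their application to boundary value problems, which uses the $\Gamma$-convergence theorem only through its statement.

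\subsection*{Related works}
The setting and the theorem are those of \cite{GKMP}, and we keep three devices from that paper: mixing with an interior point of the domain of $F$, combining mollification with a dilation of time (both in \cite[Proposition~8.26]{GKMP}), and building periodic fluxes from paths \cite[Lemmas~4.5 and~7.3]{GKMP}. Numbers refer to the arXiv version. A static form of our averaging argument appears in \cite[Section~9.1]{GKMP}, where it shows that the cell formula is unchanged when the cell is enlarged.

Our lower bound is a discrete instance of two-scale convergence \cite{Nguetseng,Allaire} and periodic unfolding \cite{CDG}. These methods have been applied to convex integrands with constraints in \cite{CDD}, to differential constraints in \cite{FK}, and to networks in \cite{NV}. The corrector in the upper bound is the first-order term of a classical two-scale expansion \cite{BLP}, and the partition of unity in Proposition~\ref{prop:micro} is the one behind Michael's selection theorem \cite{Michael}. Lemma~\ref{lem:jensen} belongs to the classical theory of convex functions of measures \cite{GS}, \cite[Section~2.6]{AFP}. Recovery sequences for discretised transport are also built by smoothing and sampling in \cite{Lavenant}.

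Later work has extended \cite{GKMP} to boundary value problems with linear growth \cite{PQ}. Random graphs are treated by the blow-up method in \cite{GMP}, for static flows with Lipschitz costs, and in \cite{GK}, for quadratic dynamical costs. We know of no other proof of Theorem~\ref{thm:main} in its full generality.

\subsection*{Organisation of the paper}
Sections~\ref{sec:discrete}, \ref{sec:continuous} and~\ref{sec:hom} set up the discrete, the continuous and the homogenised problem. Section~\ref{sec:main} states the theorem and reduces it to nonnegative costs. The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}
To each point of $\cI\times\Td$ we attach the rescaled configuration of masses and fluxes seen from the cell containing it. This defines a function $U_\eps$, and the discrete action equals $\int F(U_\eps)$.

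\medskip\noindent
\textit{Sketch of the liminf inequality.}
Average $U_\eps$ against a fixed smooth probability density. By Jensen's inequality this lowers the cost. In the limit $\eps\to0$ the average is periodic, since a shift by one cell barely moves the density. It is also divergence-free, since the rescaled continuity equation carries a factor $\eps$ in front of the time derivative. The limit is therefore admissible in the cell formula as it stands.

\medskip\noindent
\textit{Sketch of the limsup inequality.}
We first replace the given curve by a smooth field $u$ of nearly optimal periodic configurations, whose cost is stable under uniformly small perturbations. We sample the flux of $u$ at the midpoints of the edges and add a corrector of order $\eps$, found by linear algebra on a single cell. The continuity equation then fails by $O(\eps)$ at each vertex. Instead of correcting the flux further, we \emph{define} the mass by integrating the equation in time. The equation now holds exactly, the mass has changed by $O(\eps)$, and $U_\eps$ converges uniformly to $u$.

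\section{The discrete transport problem on periodic graphs}\label{sec:discrete}

Throughout, $\cI$ is a bounded open interval, $\Omega:=\cI\times\Td$, and $\Leb$ is the Lebesgue measure on $\Omega$. Points of $\Omega$ are written $\omega=(t,q)$, and $\nabla$ acts on $q$. The letters $x,y$ denote vertices.

\subsection{Periodic setting}

\begin{assumption}[Periodic graph]\label{ass:graph}
The vertex set is $\cX=\Z^d\times V$ with $V$ finite. For $x=(x_\sz,x_\sv)\in\cX$ and $z\in\Z^d$ put $x+z:=(x_\sz+z,x_\sv)$. The edge set $\cE\subseteq\cX\times\cX$ is symmetric and invariant under $(x,y)\mapsto(x+z,y+z)$. The graph $(\cX,\cE)$ is connected and locally finite.
\end{assumption}

We write $x\sim y$ for $(x,y)\in\cE$, and set $h_{xy}:=y_\sz-x_\sz$ and $R_0:=\max_{x\sim y}|h_{xy}|_\infty$. Further, let
\[
B_r:=\{x\in\cX:|x_\sz|_\infty\le r\},\qquad \XQ:=B_0,\qquad \EQ:=\{(x,y)\in\cE:x\in\XQ\}.
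\]
A \emph{flux} is an element of $\R_a^\cE$, the space of antisymmetric functions on $\cE$. Its divergence is $\dive J(x):=\sum_{y\sim x}J(x,y)$. Unless we say otherwise, \emph{periodic} means $\Z^d$-periodic.

\begin{assumption}[Cost]\label{ass:F}
The function $F:\R_+^\cX\times\R_a^\cE\to\R\cup\{+\infty\}$ satisfies:
\begin{enumerate}[(a)]
\item It is convex and lower semicontinuous.
\item For some $R_1<\infty$, the value $F(m,J)$ depends only on the masses in $B_{R_1}$ and the fluxes on edges with both ends in $B_{R_1}$.
\item With $R:=\max\{R_0,R_1\}$, there are $c_0>0$ and $0\le C_0<\infty$ such that
\begin{equation}\label{eq:growth}
F(m,J)\ge c_0\sum_{(x,y)\in\EQ}|J(x,y)|-C_0\Big(1+\sum_{x\in B_R}m(x)\Big).
\end{equation}
\item The interior of $\{F<\infty\}$ contains a periodic pair $u^\circ=(m^\circ,J^\circ)$ with $\dive J^\circ=0$.
\end{enumerate}
\end{assumption}

It is convenient to allow masses of either sign. Let $\cU:=\R^\cX\times\R_a^\cE$ be the space of \emph{configurations}. For $u\in\cU$, let $|u|_R$ be the largest modulus of its values on $B_R$ and on the edges within $B_R$. We regard $F$ as a function of these finitely many coordinates, equal to $+\infty$ if one of the masses in $B_R$ is negative. This extension to $\cU$ is convex and lower semicontinuous.

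Adding a small constant to $m^\circ$ if necessary, we may assume that $m^\circ>0$. A convex function that is finite on a closed cube is bounded above there. Hence (d) provides $r_\circ>0$ and $M_\circ<\infty$ such that
\begin{equation}\label{eq:ball}
F(u^\circ+w)\le M_\circ\qquad\text{for all }w\in\cU\text{ with }|w|_R\le r_\circ.
\end{equation}

\subsection{Rescaled setting}
We always take $1/\eps\in\N$ and $\eps R_0<\frac12$. The rescaled graph $(\cX_\eps,\cE_\eps)$ is the quotient of $(\cX,\cE)$ by $\eps^{-1}\Z^d$. We identify masses and fluxes on it with $\eps^{-1}\Z^d$-periodic masses and fluxes on $(\cX,\cE)$. Since $\eps R_0<\frac12$, this identification preserves the divergence.

The cubes $Q_\eps^z:=\eps z+[0,\eps)^d$, for $z\in\Z_\eps^d:=\Z^d/\eps^{-1}\Z^d$, partition $\Td$. Shifts are denoted by $\tau^zm(x):=m(x+z)$ and $\tau^zJ(x,y):=J(x+z,y+z)$.

\begin{definition}[Discrete action]
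Let $\bfm:\cI\to\R_+^{\cX_\eps}$ be continuous and $\bfJ:\cI\to\R_a^{\cE_\eps}$ be Borel. We write $(\bfm,\bfJ)\in\cCE_\eps$ if $\partial_tm_t+\dive J_t=0$ in the sense of distributions on $\cI$, and in that case we set
\[
\cA_\eps(\bfm,\bfJ):=\int_\cI\sum_{z\in\Z_\eps^d}\eps^dF\Big(\frac{\tau^zm_t}{\eps^d},\frac{\tau^zJ_t}{\eps^{d-1}}\Big)\dd t.
\]
Moreover, $\cA_\eps(\bfm):=\inf\{\cA_\eps(\bfm,\bfJ):(\bfm,\bfJ)\in\cCE_\eps\}$, with $\inf\emptyset=+\infty$.
\end{definition}

By antisymmetry of the flux, solutions have constant total mass. The action is thus well defined in $\R\cup\{+\infty\}$ by \eqref{eq:growth}. We identify a curve $\bfm$ with the measure $\iota_\eps\bfm$ on $\Omega$ whose density on $\cI\times Q_\eps^z$ is $\eps^{-d}\sum_{v\in V}m_t(z,v)$.

\subsection{Unfolding}

\begin{definition}[Unfolding]
The \emph{unfolding} of a pair of curves $(\bfm,\bfJ)$ on $(\cX_\eps,\cE_\eps)$ is the map $U_\eps:\Omega\to\cU$ given by
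\[
U_\eps(t,q):=\Big(\frac{\tau^zm_t}{\eps^d},\frac{\tau^zJ_t}{\eps^{d-1}}\Big)\qquad\text{for }q\in Q_\eps^z.
\]
Its components are real functions on $\Omega$, denoted by $\sm^\eps_x$ for $x\in\cX$ and $\sJ^\eps_{xy}$ for $(x,y)\in\cE$.
\end{definition}

For $(\bfm,\bfJ)\in\cCE_\eps$ and $z\in\Z^d$, the definitions give
\begin{gather}
\cA_\eps(\bfm,\bfJ)=\int_\Omega F(U_\eps)\dd\Leb,\qquad \iota_\eps\bfm=\sum_{x\in\XQ}\sm^\eps_x\,\Leb,\label{eq:U1}\\
\sm^\eps_{x+z}(t,q)=\sm^\eps_x(t,q+\eps z),\qquad \sJ^\eps_{x+z,y+z}(t,q)=\sJ^\eps_{xy}(t,q+\eps z).\label{eq:U2}
\end{gather}
If $\bfJ$ is integrable, the continuity equation becomes
\begin{equation}\label{eq:U3}
\sum_{y\sim x}\int_\Omega\phi\,\sJ^\eps_{xy}\dd\Leb=\eps\int_\Omega\partial_t\phi\;\sm^\eps_x\dd\Leb\qquad\text{for }x\in\cX,\ \phi\in C_c^1(\Omega).
\end{equation}

\section{The continuous transport problem}\label{sec:continuous}

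Let $\cM_+(\Omega)$ and $\cM^d(\Omega)$ be the finite nonnegative and the finite $\R^d$-valued Borel measures on $\Omega$. Weak convergence is tested against $C_b(\Omega)$ and vague convergence against $C_c(\Omega)$.

\begin{definition}[Continuity equation]
For $\mu\in\cM_+(\Omega)$ and $\nu\in\cM^d(\Omega)$ we write $(\mu,\nu)\in\bCE$ if $\int\partial_t\phi\dd\mu+\int\nabla\phi\cdot\dd\nu=0$ for all $\phi\in C_c^1(\Omega)$.
\end{definition}

Testing with functions of $t$ alone shows that the time marginal of such a $\mu$ is a constant multiple of the Lebesgue measure on $\cI$.

Let $f:\R^{1+d}\to\R\cup\{+\infty\}$ be convex, lower semicontinuous, and finite at some point $p_0$. Suppose that $f(\rho,j)\ge-C(1+\rho)$ for $\rho\ge0$. The recession function of $f$ is $f^\infty(p):=\lim_{s\to\infty}f(p_0+sp)/s$.

\begin{definition}[Continuous action]\label{def:action}
Decompose $\xi=(\mu,\nu)\in\cM_+(\Omega)\times\cM^d(\Omega)$ as $\xi=\xi^a\Leb+\xi^s\sigma$, where $\sigma\in\cM_+(\Omega)$ is singular with respect to $\Leb$. Define the measure
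\[
f(\xi):=f(\xi^a)\,\Leb+f^\infty(\xi^s)\,\sigma,
\]
and set $\bA(\mu,\nu):=f(\xi)(\Omega)$ and $\bA(\mu):=\inf\{\bA(\mu,\nu):(\mu,\nu)\in\bCE\}$.
\end{definition}

The choice of $\sigma$ is immaterial because $f^\infty$ is positively $1$-homogeneous. The next lemma is all that we need to know about $f(\xi)$. A \emph{test density} is a function $\phi\in C_c^\infty(\Omega)$ with $\phi\ge0$ and $\int\phi\dd\Leb=1$.

\begin{lemma}[Jensen's inequality and its converse]\label{lem:jensen}
Let $f\ge0$ and $\lambda\in\cM_+(\Omega)$. Then $f(\xi)\le\lambda$ as measures if and only if
\begin{equation}\label{eq:jensen}
f\Big(\int\phi\dd\xi\Big)\le\int\phi\dd\lambda\qquad\text{for every test density }\phi.
\end{equation}
\end{lemma}

\begin{proof}
The function $f$ is the supremum of its affine minorants \cite[Theorem~12.1]{Rock}. By Lindel\"of's theorem countably many suffice, say $f(p)=\sup_k(a_k+b_k\cdot p)$. Since difference quotients of $f$ are monotone and $a_k+b_k\cdot p_0\le f(p_0)$,
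\[
f^\infty(p)=\sup_{s>0}\,\sup_k\Big(b_k\cdot p+\frac{a_k+b_k\cdot p_0-f(p_0)}{s}\Big)=\sup_k\,b_k\cdot p.
\]
Enlarge $\sigma$ so that also $\lambda=\lambda^a\Leb+\lambda^s\sigma$. Condition \eqref{eq:jensen} says that $a_k\Leb+b_k\cdot\xi\le\lambda$ as measures for every $k$, that is,
\[
a_k+b_k\cdot\xi^a\le\lambda^a\quad\Leb\text{-a.e.}\qquad\text{and}\qquad b_k\cdot\xi^s\le\lambda^s\quad\sigma\text{-a.e.}
\]
Taking the supremum over $k$, we see that this is equivalent to $f(\xi)\le\lambda$.
\end{proof}

\section{The homogenised problem}\label{sec:hom}

Let $\cP\subseteq\cU$ be the finite-dimensional space of periodic pairs $(m,J)$ with $\dive J=0$. Mass per cell and effective flux define a linear map $\pi:\cP\to\R^{1+d}$,
\[
\pi(m,J):=\Big(\sum_{x\in\XQ}m(x),\ \Eff(J)\Big),\qquad \Eff(J):=\frac12\sum_{(x,y)\in\EQ}J(x,y)\,h_{xy}.
\]

\begin{definition}[Cell formula]
For $p=(\rho,j)\in\R^{1+d}$ let
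\[
\fh(p):=\inf\{F(u):u\in\cP,\ \pi u=p\}.
\]
We denote by $\Ah$ the action of Definition~\ref{def:action} with $f=\fh$.
\end{definition}

Since $F$ is infinite on periodic configurations with a negative mass, this is the cell formula of \cite{GKMP}, extended by $+\infty$ to $\rho<0$. The following lemma shows that $\Ah$ is well defined.

\begin{lemma}[Properties of the cell formula]\label{lem:cell}
The function $\fh$ is convex, lower semicontinuous and finite at $\pi u^\circ$, and $\fh(\rho,j)\ge-C(1+\rho)$ for $\rho\ge0$. Where $\fh$ is finite, the infimum is attained.
\end{lemma}

\begin{proof}
Convexity, finiteness and the bound follow from (a), (d) and (c) in Assumption~\ref{ass:F}. Let $u_n\in\cP$ satisfy $\pi u_n\to p$ and $\sup_nF(u_n)<\infty$. The masses of $u_n$ are nonnegative with bounded sum over $\XQ$, so the fluxes are bounded by \eqref{eq:growth}. A subsequence therefore converges to some $u\in\cP$ with $\pi u=p$ and $F(u)\le\liminf_nF(u_n)$. This gives both lower semicontinuity and attainment.
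\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}[$\Gamma$-convergence, {\cite[Theorem~5.1]{GKMP}}]\label{thm:main}
Let Assumptions~\ref{ass:graph} and~\ref{ass:F} hold, and let $\mu\in\cM_+(\Omega)$.
\begin{enumerate}[(i)]
\item \textbf{(liminf inequality)} If curves $\bfm^\eps:\cI\to\R_+^{\cX_\eps}$ satisfy $\iota_\eps\bfm^\eps\to\mu$ vaguely, then
\[
\liminf_{\eps\to0}\cA_\eps(\bfm^\eps)\ge\Ah(\mu).
\]
\item \textbf{(limsup inequality)} There are continuous curves $\bfm^\eps:\cI\to\R_+^{\cX_\eps}$ such that $\iota_\eps\bfm^\eps\to\mu$ weakly and
\[
\limsup_{\eps\to0}\cA_\eps(\bfm^\eps)\le\Ah(\mu).
\]
\end{enumerate}
\end{theorem}

\subsection*{Reduction to nonnegative costs}
In (i) we may discard all $\eps$ with $\cA_\eps(\bfm^\eps)=+\infty$. The remaining curves have constant mass. Testing the vague convergence with functions of $t$ alone then gives
\begin{equation}\label{eq:mass}
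\iota_\eps\bfm^\eps(\Omega)\to\mu(\Omega).
\end{equation}
In (ii), \eqref{eq:mass} is a consequence of weak convergence.

Now add $C_0\big(1+\sum_{x\in B_R}m(x)\big)$ to $F$, and let $N$ be the number of $z\in\Z^d$ with $|z|_\infty\le R$. Assumption~\ref{ass:F} still holds, while $\fh$ increases by $C_0(1+N\rho)$ and $\fh^\infty$ by $C_0N\rho$. Thus $\cA_\eps(\bfm)$ increases by $C_0\big(|\cI|+N\iota_\eps\bfm(\Omega)\big)$ and $\Ah(\mu)$ by $C_0\big(|\cI|+N\mu(\Omega)\big)$. In view of \eqref{eq:mass}, neither assertion is affected. From now on we therefore assume that
\begin{equation}\label{eq:nonneg}
F(m,J)\ge c_0\sum_{(x,y)\in\EQ}|J(x,y)|\ge0.
\end{equation}

\section{Proof of the lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We may assume that $\ell:=\liminf_\eps\cA_\eps(\bfm^\eps)$ is finite. Along a subsequence there are $\bfJ^\eps$ with $(\bfm^\eps,\bfJ^\eps)\in\cCE_\eps$ and $\cA_\eps(\bfm^\eps,\bfJ^\eps)\to\ell$. Let $U_\eps$ be the unfolding of this pair.

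\smallskip\noindent
\textit{Step 1: Compactness.}
By \eqref{eq:U1}, \eqref{eq:mass} and \eqref{eq:nonneg}, the functions $F(U_\eps)$, $\sm^\eps_x$ for $x\in\XQ$, and $\sJ^\eps_{xy}$ for $(x,y)\in\EQ$ are bounded in $L^1(\Omega)$. Along a further subsequence they converge vaguely to finite measures $\lambda$, $\mu_x$ and $\kappa_{xy}$. We have $\lambda\ge0$, $\lambda(\Omega)\le\ell$ and $\mu=\sum_{x\in\XQ}\mu_x$. Put
\[
\nu:=\frac12\sum_{(x,y)\in\EQ}h_{xy}\,\kappa_{xy},\qquad \xi:=(\mu,\nu).
\]

\smallskip\noindent
\textit{Step 2: The continuity equation.}
Let $\phi\in C_c^1(\Omega)$. The reversal $(x,y)\mapsto(y-h_{xy},x-h_{xy})$ is a bijection of $\EQ$. By antisymmetry and \eqref{eq:U2}, it turns $\sJ^\eps_{xy}(t,q)$ into $-\sJ^\eps_{xy}(t,q-\eps h_{xy})$. Hence
\[
\sum_{(x,y)\in\EQ}\int\phi\,\sJ^\eps_{xy}\dd\Leb=-\sum_{(x,y)\in\EQ}\int\phi(t,q+\eps h_{xy})\,\sJ^\eps_{xy}\dd\Leb.
\]
Summing \eqref{eq:U3} over $x\in\XQ$ and taking the mean of these two expressions, we find
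\[
\int\partial_t\phi\dd(\iota_\eps\bfm^\eps)+\frac12\sum_{(x,y)\in\EQ}\int\frac{\phi(t,q+\eps h_{xy})-\phi(t,q)}{\eps}\,\sJ^\eps_{xy}\dd\Leb=0.
\]
The difference quotients converge uniformly to $h_{xy}\cdot\nabla\phi$. Letting $\eps\to0$ gives $(\mu,\nu)\in\bCE$.

\smallskip\noindent
\textit{Step 3: Averaging.}
Fix a test density $\phi$ and define $\bar u_\eps:=\int\phi\,U_\eps\dd\Leb\in\cU$ coordinatewise. For $x\in\XQ$ and $z\in\Z^d$, \eqref{eq:U2} and the uniform continuity of $\phi$ give
\[
\int\phi\,\sm^\eps_{x+z}\dd\Leb=\int\phi(t,q-\eps z)\,\sm^\eps_x\dd\Leb\;\longrightarrow\;\int\phi\dd\mu_x.
\]
In the same way, $\int\phi\,\sJ^\eps_{x+z,y+z}\dd\Leb\to\int\phi\dd\kappa_{xy}$ for $(x,y)\in\EQ$. The limits do not depend on $z$, so $\bar u_\eps$ converges coordinatewise to a periodic configuration $\bar u$. Its flux is divergence-free, because the right-hand side of \eqref{eq:U3} tends to zero. Thus $\bar u\in\cP$ and $\pi\bar u=\int\phi\dd\xi$.

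The cell formula, the lower semicontinuity of $F$ and Jensen's inequality now yield
\[
\fh\Big(\int\phi\dd\xi\Big)\le F(\bar u)\le\liminf_{\eps\to0}F(\bar u_\eps)\le\lim_{\eps\to0}\int\phi\,F(U_\eps)\dd\Leb=\int\phi\dd\lambda.
\]
By Lemma~\ref{lem:jensen}, $\fh(\xi)\le\lambda$. Therefore $\Ah(\mu)\le\Ah(\mu,\nu)\le\lambda(\Omega)\le\ell$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

After a translation we may assume that $\cI=(-T,T)$. Fix $\mu\in\cM_+(\Omega)$. In this section the constants $C$, and the meaning of ``$\delta$ small'', depend only on the graph, $F$, $T$ and $\mu(\Omega)$.

\subsection{Discretisation of smooth microstructures}

The first result is the core of the construction. It does not involve $F$.

\begin{proposition}[Discretisation]\label{prop:disc}
Let $u:\overline\Omega\to\cP$ be smooth, and suppose that $(\rho,j):=\pi u$ satisfies $\partial_t\rho+\nabla\cdot j=0$. Then there are smooth curves $\bfm^\eps:\cI\to\R^{\cX_\eps}$ and $\bfJ^\eps:\cI\to\R_a^{\cE_\eps}$ with $\partial_tm^\eps_t+\dive J^\eps_t=0$, whose unfoldings satisfy
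\[
\sup_{\Omega}|U_\eps-u|_R=O(\eps).
\]
\end{proposition}

\begin{proof}
Denote the components of $u$ by $\sm_x$ and $\sJ_{xy}$. These are smooth functions on $\overline\Omega$ that depend periodically on their indices. All error terms below may depend on $u$, but are uniform in time and in the vertices.

\smallskip\noindent
\textit{Step 1: The corrector.}
The functions
\[
g_x:=\partial_t\sm_x+\frac12\sum_{y\sim x}h_{xy}\cdot\nabla\sJ_{xy}
\]
are periodic in $x$, and $\sum_{x\in\XQ}g_x=\partial_t\rho+\nabla\cdot j=0$. Fix $x_0\in\XQ$. For each $x\in\XQ$, send a unit flux along a path from $x_0$ to $x$, and let $K^x$ be the sum of all its $\Z^d$-translates. This is a periodic flux with $\dive K^x=\one_{x_0+\Z^d}-\one_{x+\Z^d}$. Hence $\sK:=\sum_{x\in\XQ}g_xK^x$ is a smooth function on $\overline\Omega$ with values in the periodic fluxes, and
\begin{equation}\label{eq:corrector}
\sum_{y\sim x}\sK_{xy}=-g_x\qquad\text{for all }x\in\cX.
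\end{equation}

\smallskip\noindent
\textit{Step 2: The flux.}
Define
\[
J^\eps_t(x,y):=\eps^{d-1}\,(\sJ_{xy}+\eps\sK_{xy})\Big(t,\ \eps\,\frac{x_\sz+y_\sz}{2}\Big).
\]
This is antisymmetric and $\eps^{-1}\Z^d$-periodic. The evaluation point is $\eps x_\sz+\frac\eps2h_{xy}$, so Taylor expansion at $\eps x_\sz$ gives
\[
\eps^{-d}\dive J^\eps_t(x)=\Big(\frac1\eps\sum_{y\sim x}\sJ_{xy}+\frac12\sum_{y\sim x}h_{xy}\cdot\nabla\sJ_{xy}+\sum_{y\sim x}\sK_{xy}\Big)(t,\eps x_\sz)+O(\eps).
\]
The first sum vanishes because $u$ takes values in $\cP$. By \eqref{eq:corrector} we are left with
\begin{equation}\label{eq:residual}
\eps^{-d}\dive J^\eps_t(x)=-\partial_t\sm_x(t,\eps x_\sz)+O(\eps).
\end{equation}

\smallskip\noindent
\textit{Step 3: The mass.}
Define
\[
m^\eps_t(x):=\eps^d\,\sm_x(0,\eps x_\sz)-\int_0^t\dive J^\eps_s(x)\dd s.
\]
This is $\eps^{-1}\Z^d$-periodic, and the discrete continuity equation holds by construction. Integrating \eqref{eq:residual} over a bounded time interval, we obtain
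\[
\eps^{-d}m^\eps_t(x)=\sm_x(t,\eps x_\sz)+O(\eps).
\]
For $q\in Q_\eps^z$ and $x\in B_R$, the point $\eps(x_\sz+z)$ is within $O(\eps)$ of $q$. Therefore
\[
\sm^\eps_x(t,q)=\eps^{-d}m^\eps_t(x+z)=\sm_x(t,q)+O(\eps).
\]
Likewise, the definition of $J^\eps$ gives $\sJ^\eps_{xy}=\sJ_{xy}+O(\eps)$ for edges within $B_R$.
\end{proof}

\subsection{Construction of smooth microstructures}

To apply Proposition~\ref{prop:disc} we need fields that are smooth up to $t=\pm T$. We obtain them by mollifying and dilating time slightly.

For $0<\delta<\frac14$ put $\theta:=1-\delta^{d+2}$. Let $\alpha$ be a smooth probability density on $\R$ supported in $\{|t|<(1-\theta)T\}$. Let $\beta\le C\delta^{-d}$ be a smooth probability density on $\Td$ supported in the ball of radius $\delta$ around $0$. For every $\omega=(t,q)\in\overline\Omega$, the function
\[
\phi_\omega(t',q'):=\alpha(t'-\theta t)\,\beta(q'-q)
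\]
is a test density. For a finite measure $\eta$ on $\Omega$, define the smooth function $S_\delta\eta$ on $\overline\Omega$ by $S_\delta\eta(\omega):=\int\phi_\omega\dd\eta$.

\begin{lemma}[Smoothing]\label{lem:smooth}\mbox{}
\begin{enumerate}[(i)]
\item If $\eta\in\cM_+(\Omega)$, then $\int_\Omega S_\delta\eta\dd\Leb\le\theta^{-1}\eta(\Omega)$, and $(S_\delta\eta)\Leb\to\eta$ weakly as $\delta\to0$.
\item If $\xi=(\mu,\nu)\in\bCE$, then $\zeta:=(\theta^{-1}S_\delta\mu,S_\delta\nu)$ is a classical solution to the continuity equation, and $|\zeta-S_\delta\xi|\le C\delta^2$ on $\overline\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\omega'=(t',q')\in\Omega$. The function $\omega\mapsto\phi_\omega(\omega')$ has integral at most $\theta^{-1}$ over $\Omega$, with equality if $|t'|\le(2\theta-1)T$. Its support shrinks to $\omega'$ as $\delta\to0$. So for $\psi\in C_b(\Omega)$, the integrals $\int_\Omega\psi(\omega)\phi_\omega(\omega')\dd\Leb(\omega)$ are bounded by $2\|\psi\|_\infty$ and tend to $\psi(\omega')$. Both claims follow from Fubini's theorem and dominated convergence.

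(ii) Differentiating under the integral sign gives
\[
\theta^{-1}\partial_tS_\delta\mu+\nabla\cdot S_\delta\nu=-\int\partial_{t'}\phi_\omega\dd\mu-\int\nabla_{q'}\phi_\omega\cdot\dd\nu=0.
\]
The time marginal of $\mu$ has the constant density $\mu(\Omega)/|\cI|$. Hence $S_\delta\mu\le\|\beta\|_\infty\,\mu(\Omega)/|\cI|\le C\delta^{-d}$, and $|\zeta-S_\delta\xi|=(\theta^{-1}-1)S_\delta\mu\le C\delta^2$.
\end{proof}

\begin{proposition}[Smooth microstructures]\label{prop:micro}
Let $\xi=(\mu,\nu)\in\bCE$, suppose that the measure $\lambda:=\fh(\xi)$ is finite, and let $\zeta$ be as in Lemma~\ref{lem:smooth}. For $\delta$ small there is a smooth map $u:\overline\Omega\to\cP$ such that $\pi u=(1-\delta)\zeta+\delta\,\pi u^\circ$ and
\begin{equation}\label{eq:robust}
F\big(u(\omega)+w\big)\le S_\delta\lambda(\omega)+C\delta\qquad\text{for all }\omega\in\overline\Omega\text{ and }w\in\cU\text{ with }|w|_R\le\delta^2.
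\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:jensen}, $\fh(S_\delta\xi)\le S_\delta\lambda$ at every point of $\overline\Omega$. Choose a finite smooth partition of unity $(\chi_k)$ on $\overline\Omega$ so fine that $S_\delta\xi$ and $S_\delta\lambda$ oscillate by at most $\delta^2$ on the support of each $\chi_k$. Pick a point $\omega_k$ in each support. Lemma~\ref{lem:cell} provides $u_k\in\cP$ with $\pi u_k=S_\delta\xi(\omega_k)$ and $F(u_k)\le S_\delta\lambda(\omega_k)$. By convexity of $F$ and Lemma~\ref{lem:smooth}(ii), the smooth map $v:=\sum_k\chi_ku_k$ satisfies
\[
F(v)\le S_\delta\lambda+\delta^2\qquad\text{and}\qquad|\zeta-\pi v|\le C\delta^2.
\]

Fix, once and for all, a linear right inverse $L:\pi(\cP)\to\cP$ of $\pi$. The function $S_\delta\xi$ takes values in $\pi(\cP)$, since $\fh(S_\delta\xi)<\infty$. So does $\zeta$, since $\R\times\{0\}\subseteq\pi(\cP)$. We may therefore set
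\[
u:=(1-\delta)\big(v+L(\zeta-\pi v)\big)+\delta u^\circ,
\]
and $\pi u$ is as required. If $|w|_R\le\delta^2$, then
\[
u+w=(1-\delta)v+\delta(u^\circ+w'),\qquad w':=\delta^{-1}\big((1-\delta)L(\zeta-\pi v)+w\big),
\]
and $|w'|_R\le C\delta\le r_\circ$ for $\delta$ small. Convexity, \eqref{eq:ball} and $F\ge0$ give $F(u+w)\le F(v)+\delta M_\circ$, which proves \eqref{eq:robust}.
\end{proof}

\subsection{The recovery sequence}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We claim that for each small $\delta$ there is $\eps_\delta>0$ with the following property. For every $\eps<\eps_\delta$ there is a continuous curve $\bfm^\eps:\cI\to\R_+^{\cX_\eps}$ such that the density $\rho^\eps$ of $\iota_\eps\bfm^\eps$ satisfies
\begin{equation}\label{eq:claim}
\|\rho^\eps-S_\delta\mu\|_{L^1(\Omega)}\le C\delta\qquad\text{and}\qquad\cA_\eps(\bfm^\eps)\le\theta^{-1}\Ah(\mu)+C\delta.
\end{equation}
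Given the claim, let $\delta=\delta(\eps)$ tend to zero so slowly that $\eps<\eps_{\delta(\eps)}$ for all small $\eps$. Then $\theta\to1$, and $\iota_\eps\bfm^\eps\to\mu$ weakly by Lemma~\ref{lem:smooth}(i), which proves the theorem.

If $\Ah(\mu)=+\infty$, only the first bound in \eqref{eq:claim} needs proof. By uniform continuity of $S_\delta\mu$, it holds for $m^\eps_t(x):=\eps^dS_\delta\mu(t,\eps x_\sz)/\#V$ and small $\eps$.

Otherwise, choose $\nu$ with $(\mu,\nu)\in\bCE$ and $\Ah(\mu,\nu)\le\Ah(\mu)+\delta$. Let $\lambda$ and $u$ be as in Proposition~\ref{prop:micro}. Since $\zeta$ solves the continuity equation and $\pi u^\circ$ is constant, $\pi u$ solves it too. Proposition~\ref{prop:disc} thus yields curves $(\bfm^\eps,\bfJ^\eps)$ with $|U_\eps-u|_R\le\delta^2$ on $\Omega$ for all small $\eps$. By \eqref{eq:robust},
\[
F(U_\eps)\le S_\delta\lambda+C\delta\qquad\text{everywhere on }\Omega.
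\]
In particular $F(U_\eps)$ is finite, so all masses $m^\eps_t(x)$ are nonnegative and $(\bfm^\eps,\bfJ^\eps)\in\cCE_\eps$. Integrating and using \eqref{eq:U1} and Lemma~\ref{lem:smooth}(i), we obtain
\[
\cA_\eps(\bfm^\eps)\le\theta^{-1}\lambda(\Omega)+C\delta=\theta^{-1}\Ah(\mu,\nu)+C\delta,
\]
which gives the second bound in \eqref{eq:claim}.

Finally, by \eqref{eq:U1}, $\rho^\eps$ is uniformly within $C\delta^2$ of the first component of $\pi u$, namely
\[
(1-\delta)\theta^{-1}S_\delta\mu+\delta\sum_{x\in\XQ}m^\circ(x).
\]
Since $|(1-\delta)\theta^{-1}-1|\le2\delta$ and $\|S_\delta\mu\|_{L^1(\Omega)}\le2\mu(\Omega)$, the first bound in \eqref{eq:claim} follows.
\end{proof}

\begin{remark}[Role of connectedness]
Connectedness was used only to construct the fluxes $K^x$ in Proposition~\ref{prop:disc}, and there a path from $x_0$ to any translate of $x$ would do. Theorem~\ref{thm:main} therefore remains true if only the finite quotient graph $(\cX,\cE)/\Z^d$ is connected.
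\end{remark}

\end{document}
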